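# Approximate Capacity of Oblivious Relay Networks without Channel State Information at the Central Processor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the uplink cloud radio access network (C-RAN) with Rayleigh block fading, Gaussian codebooks and oblivious relays. Each relay knows its own channel, and the central processor can learn the channels only through the fronthaul links that also carry the data. Earlier outer bounds for this model give the channels to the central processor for free. We derive outer bounds that charge every relay strategy for this information. For single-antenna relays, any numbers of users and relays, any coherence time and arbitrary link strengths, we determine the capacity region to within $O(\log\log\mathsf{SNR})$. This gives the generalized degrees of freedom (gDoF) region. The main step shows that every relay strategy is dominated by a Gaussian quantizer with a random noise level. A scheme in which the relays scale, quantize and time-share among noise levels meets the outer bound. For multi-antenna relays with equal link strengths, we determine the capacity region to within a constant. In particular, we solve the information bottleneck problem of the Rayleigh MIMO channel up to a constant. With $K$ inputs, $M<K$ relay antennas and fast fading, a bottleneck of capacity $C$ carries only about $C/(K-M+1)$ nats of data, whereas the previous upper bound tends to $C$ at high SNR.

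## I. Introduction

The capacity of a fading relay network is known to within a constant gap when the destination knows all the channels [1]. More is known for the uplink C-RAN with *oblivious* relays, which do not know the users' codebooks [2]. Its capacity region has a single-letter form [4], and with Gaussian codebooks and known channels, Gaussian quantization is optimal [3], [4]. The channels, however, are measured at the relays. They reach the central processor (CP) over the same finite-capacity fronthaul as the data. The question we address is how much fronthaul must be spent on the channels, whatever processing the relays use.

Hoydis, Kobayashi and Debbah [5] analyzed relays that compress their received pilots. Kang, Simeone, Kang and Shamai [6] proposed estimating the channel at the relay and compressing the estimate. They also proposed schemes that equalize at the relay and send no channel state information (CSI). These works give achievable rates.

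Caire et al. [7] formulated the single-relay problem as an information bottleneck. It was extended to MIMO channels by Xu, Yang, Caire and Shamai [8], [9], and to two relays in [10], [11]. The upper bounds in these works are *informed receiver* bounds, in which the destination gets the CSI at no cost. Channel inversion approaches such a bound at high SNR when the relay has at least as many antennas as there are inputs [8]. In a C-RAN, a relay typically hears more users than it has antennas. To our knowledge, even the degrees of freedom were open in that case.

Our contributions are as follows.

1. We prove that every description formed by a single-antenna relay is dominated by a noisy copy of its observation. The noise level is determined by the rate that the description spends on the channel.
2. We use this to determine the capacity region for arbitrary link strengths to within a doubly logarithmic gap, and the gDoF region exactly.
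3. We show that time-sharing among quantization levels can reduce the required fronthaul by an unbounded factor.
4. For multi-antenna relays with equal link strengths, we determine the capacity region to within a constant. This settles the problems of [8]–[11] up to an additive constant and shows that the informed receiver bound is not tight.

Our schemes scale the received signal before quantizing it and time-share according to the law that appears in the outer bound. Both techniques were used by Sebastian and Diggavi [12] for the noncoherent diamond network, and related scalings appear in [6], [8].

The first converse rests on a smoothing estimate for a Gaussian Radon transform. Hermite analysis of such transforms goes back to Davison [13] and to Donoho and Johnstone [14]. The second converse is an entropic version of the resampling argument in Drury's estimates for the $k$-plane transform [15]. The idea of bounding the value of a relay message by its randomness given the input appears, for a different problem, in Wu, Barnes and Özgür [16].

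Section II describes the model. Section III states the results and outlines the proofs, and Section IV gives the details. Section V concludes. Two calculations are placed in the appendices.

## II. Notation and system model

### A. Notational Conventions

Logarithms are natural, and rates are in nats per fading block. We write $[K]=\{1,\dots,K\}$, $x^+=\max\{x,0\}$, $\log^+x=(\log x)^+$ and $R(\mathcal K)=\sum_{k\in\mathcal K}R_k$. A *standard* random matrix has i.i.d. $\mathcal{CN}(0,1)$ entries. Matrix norms are Frobenius norms.

The letter $c$ denotes a finite constant that may change from line to line. It depends only on the numbers of users, relays and antennas and on the coherence time. Two rate regions are *within* $\Delta$ if, whenever $(R_k)$ lies in one of them, $((R_k-\Delta)^+)$ lies in the other.

### B. System Model

There are $K$ single-antenna users and $L$ relays. Relay $l$ has $M_l$ antennas and an error-free link of capacity $C_l$ to the CP. In a block of $T\ge1$ symbols it observes

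$$O_l=(G_l,Y_l),\qquad Y_l=G_lX+W_l. \tag{1}$$

Here $X\in\mathbb C^{K\times T}$ and $W_l\in\mathbb C^{M_l\times T}$ are standard, and row $X_k$ is the signal of user $k$.

A finite-valued time-sharing variable $Q$, known to all nodes, selects powers $p_k=p_k(Q)\ge0$ with $\mathbb E p_k\le1$. We absorb the powers into the channel. Given $Q$, the entries in column $k$ of $G_l\in\mathbb C^{M_l\times K}$ are $\mathcal{CN}(0,\rho_{lk}p_k)$, where $\rho_{lk}$ is the link strength. All entries of $X$, $W_l$ and $G_l$ are independent given $Q$, and blocks are i.i.d. Only relay $l$ knows $G_l$.

For discrete memoryless networks whose relay observations are independent given the inputs, [4, Theorem 1] shows that the capacity region with oblivious relays and time-sharing consists of the rates satisfying

$$R(\mathcal K)\le\sum_{l\in\mathcal S}\big(C_l-I(O_l;U_l|X,Q)\big)+I(X_{\mathcal K};U_{\mathcal S^c}|X_{\mathcal K^c},Q) \tag{2}$$

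for all nonempty $\mathcal K\subseteq[K]$ and all $\mathcal S\subseteq[L]$. The union is over the input laws, $Q$, and descriptions $U_l$ generated from $(O_l,Q)$ by arbitrary kernels, independently across relays.

As is customary, we define the *capacity region with Gaussian codebooks*, $\mathcal C$, as the closure of this union for the model (1). All our results concern the evaluation of this optimization problem. We call $I(O_l;U_l|X,Q)$ the *overhead* of relay $l$.

## III. Main Results

Sections III-A to III-C treat single-antenna relays with arbitrary link strengths. Section III-D treats multi-antenna relays.

### A. Capacity Region for Arbitrary Link Strengths

Let $M_l=1$ for all $l$. A *mode* is a power vector $p\in[0,\infty)^K$ together with a vector of noise levels $d\in[1,\infty)^L$. For a mode, define

$$w_{lk}=\log^+\frac{\rho_{lk}p_k}{d_l},\qquad A_l=\sum_{k}w_{lk}-\max_k w_{lk}. \tag{3}$$

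Let $\mu(\mathcal K,\mathcal A)$ be the largest weight of a matching between the users $\mathcal K$ and the relays $\mathcal A$, with edge weights $w_{lk}$. Let $\mathcal C^*$ be the closure of the set of $R\ge0$ that satisfy

$$R(\mathcal K)\le\sum_{l\in\mathcal S}(C_l-\mathbb EA_l)+T\,\mathbb E\,\mu(\mathcal K,\mathcal S^c)\quad\text{for all }\mathcal K\ne\emptyset,\ \mathcal S, \tag{4}$$

for some finitely supported random mode with $\mathbb Ep_k\le1$ for all $k$. By Carathéodory's theorem, $2^{K+L}+K$ mass points suffice.

**Theorem 1.** *Let $\rho_{\max}=\max_{l,k}\rho_{lk}$ and $\Lambda=\log(3+\log(1+K\rho_{\max}))$. The regions $\mathcal C$ and $\mathcal C^*$ are within $c\Lambda$.*

*Proof.* Theorems 4 and 5 compare the right sides of (2) and (4) in both directions. Lemma 9 turns these comparisons into a gap. ∎

**Corollary 2.** *Let $\rho_{lk}=\mathsf{SNR}^{\gamma_{lk}}$ and $C_l=\beta_l\log\mathsf{SNR}$. The gDoF region $\lim\mathcal C/\log\mathsf{SNR}$ is given by (4), with $\beta_l$ in place of $C_l$ and with*

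$$w_{lk}=(\gamma_{lk}-a_k-b_l)^+,$$

*where the exponents $a_k,b_l\ge0$ have an arbitrary finitely supported joint law.*

*Proof.* Replacing $p_k$ by $\min\{p_k,1\}$ does not increase $A_l$. It lowers $\mathbb E\mu$ by at most $\sum_k\mathbb E\log^+p_k\le K$. By Lemma 9 we may therefore assume $p_k\le1$ at a constant loss. Substitute $p_k=\mathsf{SNR}^{-a_k}$ and $d_l=\mathsf{SNR}^{b_l}$, and apply Theorem 1. ∎

**Discussion:** The term $A_l$ is the price of CSI. A relay operating at noise level $d_l$ must describe, to that precision, the channel of every user it hears except the strongest one. This price is paid once per block. The converse shows that no choice of relay processing avoids it.

### B. Outer Bound

Consider one relay in one mode of $Q$. Its channel is a row vector $g$ with independent entries of variances $\sigma_1\ge\dots\ge\sigma_K$, after relabeling the users. Put

$$A(d)=\sum_{k=2}^K\log^+\frac{\sigma_k}{d}.$$

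**Theorem 3.** *Let $n\ge1$ be an integer with $e^n\ge\sigma_1$, and let $\mathcal D=\{1,e,\dots,e^n\}$. Let $U$ be a finite-valued description generated from $O=(g,gX+W)$. Then there exist*

- *a countable-valued description $V$, generated from $O$, of which $U$ is a function;*
- *for each $d\in\mathcal D$, a channel $\nu_d(v|x)$ obtained by processing $(g,gx+\sqrt d\,W)$;*
- *a level $D=D(X,V)\in\mathcal D$,*

*such that the conditional law $\nu(v|x)$ of $V$ given $X$ satisfies*

$$\nu(V|X)\le2^{KT+1}\,\nu_D(V|X)\quad\text{almost surely}, \tag{5}$$

*and*

$$\mathbb EA(D)\le I(O;U|X)+c\log(n+1). \tag{6}$$

*Proof idea.* The likelihood $x\mapsto\nu(v|x)$ is an average, over $g$, of functions that depend on $x$ only through $gx$. Fine details cancel in this average unless $v$ confines $g$ to a small set, and confining $g$ costs overhead. We take $D$ to be the coarsest level at which smoothing changes the likelihood by at most one half. The proof is in Section IV-B. ∎

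**Theorem 4.** *For every choice of $Q$ and of descriptions, there is an admissible random mode such that each right side of (2) is at most the corresponding right side of (4) plus $c\Lambda$.*

*Proof idea.* Apply Theorem 3 at every relay. The levels depend on the data, but they take few values. We can therefore replace all the relays by noisy observations at once, and use the joint law of the levels as the time-sharing law. The proof is in Section IV-C. ∎

### C. Scale-and-Quantize Scheme

Let $Q$ be the mode $(p,d)$, and write $\sigma_{lk}=\rho_{lk}p_k$. Relay $l$ selects a user $k^*=k^*(l)$ with the largest $\sigma_{lk}$. If $\sigma_{lk^*}=0$, the relay sends a constant. Otherwise it multiplies its channel $g_l$ and its signal $Y_l$ by

$$\alpha_l=\sqrt{\sigma_{lk^*}}/g_{lk^*}.$$

The coefficient of user $k^*$ is now a known constant. The description is $U_l=(\hat g_l,\hat Y_l)$, where

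$$\hat g_l=\alpha_lg_l+\sqrt{d_l}\,N_l',\qquad \hat Y_l=\alpha_lY_l+\sqrt{d_l}\,N_l. \tag{7}$$

The noises are independent and standard, except that entry $k^*$ of $N_l'$ is zero.

**Theorem 5.** *For every admissible random mode, the descriptions (7) make each right side of (2) at least the corresponding right side of (4) minus $c$.*

The proof is in Section IV-D. The next theorem shows that the scheme needs more than one mode.

**Theorem 6.** *In Corollary 2, let $K=2$, $L\ge2$, $\gamma_{lk}=1$ and $\beta_l=\beta$. The full gDoF pair $(T,T)$ is achievable if $\beta\ge2(T+1)/L$. With deterministic exponents, it satisfies (4) only if $\beta>1$.*

*Proof.* Take $a=0$. Give $b_l=0$ to a uniformly random pair of relays and $b_l=1$ to the others. Then $\mathbb EA_l=2/L$. Let $N$ be the number of selected relays outside $\mathcal S$. The right side of (4) is at least

$$T\,\mathbb E\big[2-N+\min\{|\mathcal K|,N\}\big]\ge T|\mathcal K|.$$

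Now let the exponents be deterministic. The constraint with $\mathcal K=[2]$ and $\mathcal S=\emptyset$ forces $a=0$. For $\mathcal S=\{l:b_l=0\}$ we have $\mu([2],\mathcal S^c)<2$. The corresponding constraint then forces $|\mathcal S|(\beta-1)>0$. ∎

Thus a total fronthaul exponent of $2T+2$ suffices with time-sharing, whereas a single mode needs more than $L$.

### D. Multi-Antenna Relays

Now let the $M_l$ be arbitrary. As in [8]–[11], we use no power control, so $p_k\equiv1$. We take $\rho_{lk}=\rho\ge1$ for all $l,k$. Define

$$\bar M_l=\min\{M_l,K\},\qquad\kappa_l=K-\bar M_l,\qquad \bar C_l=\min\Big\{\frac{T\,C_l}{T+\kappa_l},\ \bar M_lT\log\rho\Big\}.$$

**Theorem 7.** *In this setting, $\mathcal C$ is within $c$ of the polytope*

$$\Big\{R\ge0:\ R_k\le T\log\rho\ \text{ for all }k,\quad \sum_kR_k\le\sum_l\bar C_l\Big\}. \tag{8}$$

*If only the constraints (2) with $\mathcal K=[K]$ are imposed, as for a single source with $K$ antennas, the largest rate is within $c$ of $\min\{KT\log\rho,\sum_l\bar C_l\}$.*

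*Proof idea.* A relay knows an affine subspace of dimension $\kappa_l$ that contains each input vector. We resample the input $\kappa_l$ times inside this subspace. The resulting $\kappa_l+1$ points are nearly independent, and the description is equally informative about each of them. Hence every nat of data costs $\kappa_l/T$ nats of overhead. The proof is in Section IV-E. ∎

For one relay with $M$ antennas, the bottleneck rate is

$$R_{\rm IB}(C)=\sup\{I(X;U):I(O;U)\le C\}.$$

The case $T=1$ is the problem posed in [8], [9].

**Corollary 8.** *For $K>M$,*

$$\min\Big\{\frac{TC}{T+K-M},MT\log\rho\Big\}-c\ \le\ R_{\rm IB}(C)\ \le\ \min\Big\{\frac{T(C+\tau)}{T+K-M},MT\log(1+K\rho)\Big\},$$

*where $\tau$ is given in (11) and depends only on $K$ and $M$.*

**Discussion:** For $T=1$, the informed receiver bound tends to $C$ as $\rho\to\infty$ [8, Lemma 1]. By Corollary 8, it is too large by a factor that tends to $K-M+1$ as $C$ grows.

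## IV. Details of the proofs

### A. Mathematical Preliminaries

**Lemma 9.** *Suppose that, for some admissible choice, $R\ge0$ satisfies all the constraints (2), or all the constraints (4), after $\Delta$ is added to their right sides. Then $((R_k-\Delta)^+)$ belongs to $\mathcal C$, or to $\mathcal C^*$, respectively.*

*Proof.* Suppose the overhead of relay $l$ exceeds $C_l$; in (4) the overhead is $\mathbb EA_l$. Silence this relay, by making $U_l$ constant or $d_l$ very large. For every $\mathcal S$, the new right side is at least the old right side for $\mathcal S\cup\{l\}$. So the hypothesis is preserved, and we may assume that all right sides are nonnegative. Finally, $\sum_{k\in\mathcal K}(R_k-\Delta)^+$ is either zero or at most $R(\mathcal K)-\Delta$. ∎

**Lemma 10.** *The following statements hold.*

*(a) For a random $E\in\mathbb C^m$ and $s>0$,*

$$h(E)\le m\log(\pi s)+(m+1)\,\mathbb E\log(1+\|E\|^2/s).$$

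*(b) If $B$ is a fixed square matrix and $N$ has independent circularly symmetric Gaussian entries, possibly zero, then $\mathbb E\log|\det(B+N)|\ge\log|\det B|$.*

*(c) Let $\mathcal K'\subseteq\mathcal K$. Suppose that an invertible square matrix $\hat G$ and a matrix $\hat Y$ are functions of $(U,X_{\mathcal K'^c})$, and that $\hat Y=\hat GX_{\mathcal K'}+E$. Then*

$$I(X_{\mathcal K};U|X_{\mathcal K^c})\ge T\,\mathbb E\log|\det\hat G|^2-h(E).$$

*Proof.* For (a), bound the entropy by the cross entropy against the density $m!\,(\pi s)^{-m}(1+\|v\|^2/s)^{-m-1}$.

For (b), the determinant is affine in each entry. Apply Jensen's formula $\frac1{2\pi}\int_0^{2\pi}\log|a+be^{i\phi}|\,d\phi\ge\log|a|$ to one entry at a time.

For (c), the chain rule bounds the left side below by $h(X_{\mathcal K'})-h(X_{\mathcal K'}|U,X_{\mathcal K'^c})$. The first term is nonnegative. By a change of variables, the second equals $h(E|U,X_{\mathcal K'^c})-T\,\mathbb E\log|\det\hat G|^2$. ∎

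We next state the smoothing estimate. Let $g$ be as in Section III-B, with $\sigma_1>0$, and let $\theta=g/\|g\|$. For a real function $F(g,z)$ with $z\in\mathbb C^{1\times T}$, define

$$\|F\|^2=\mathbb EF(g,Z)^2,\qquad (\mathcal BF)(x)=\mathbb E_gF(g,\theta x).$$

Here $Z$ is standard and independent of $g$, and $x\in\mathbb C^{K\times T}$.

Fix $d>0$ and put $s=d/\|g\|^2$. Let $\mathsf P_t$ be the Ornstein–Uhlenbeck operator that replaces $z_t$ by $e^{-s}z_t+\sqrt{1-e^{-2s}}\,w$ and averages over $w\sim\mathcal{CN}(0,1)$. Define

$$\mathsf S_d=\prod_{t=1}^T\big(I-(I-\mathsf P_t)^K\big). \tag{9}$$

**Lemma 11.** *For standard $X$ and every $F$ with $\|F\|<\infty$,*

$$\mathbb E\big[(\mathcal B(I-\mathsf S_d)F)(X)^2\big]\le c\,e^{-A(d)}\|F\|^2. \tag{10}$$

*Proof.* See Appendix A. ∎

**Lemma 12.** *Let $G\in\mathbb C^{M\times K}$ be standard, with $\kappa=K-M\ge1$, and let $\Pi$ be the orthogonal projection onto the orthogonal complement of $\ker G$. Let $n^0,\dots,n^\kappa\in\mathbb C^K$ be independent standard vectors, independent of $G$, and put $x^j=\Pi n^0+(I-\Pi)n^j$. Then $\sum_{j=0}^\kappa h(x^j)-h(x^0,\dots,x^\kappa)=\tau$, where*

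$$\tau=\kappa M-M\log(\kappa+1)+\sum_{i=1}^{\kappa}\Big(\log\frac{(M+i-1)!}{(i-1)!}-M\psi(i)\Big) \tag{11}$$

*and $\psi$ is the digamma function.*

*Proof.* See Appendix B. ∎

### B. Proof of Theorem 3

If $I(O;U|X)\ge A(1)$, take $V=U$, $D=1$ and $\nu_1=\nu$, with the other channels arbitrary. From now on assume $I(O;U|X)<A(1)$. Then $\sigma_1>0$ and

$$I(O;U)=I(O;U|X)+I(X;U)\le Kn+T\log(1+Ke^n)\le cn.$$

*1) Refining the description.* Let $\varphi(u|o)$ be the relay's kernel and let $\nu(u)=\Pr(U=u)$. Put

$$i(o,u)=\log\frac{\varphi(u|o)}{\nu(u)},\qquad J=\lceil i(O,U)^+\rceil,\qquad V=(U,J).$$

Since $\mathbb Ee^{-i(O,U)}\le1$, the negative part of $i(O,U)$ has mean at most one. Hence $\mathbb EJ\le I(O;U)+2$. The maximum entropy bound on the nonnegative integers gives

$$H(J)\le1+\log(1+\mathbb EJ)\le c\log(n+1).$$

For $v=(u,j)$, put $\eta_v=e^j\nu(u)$. The kernel $\varphi(v|o)$ of $V$ is at most $\eta_v$, and therefore $\nu(v|x)\le\eta_v$. Moreover,

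$$\begin{aligned}\mathbb E\log\frac{\eta_V}{\nu(V|X)}&=\mathbb EJ-H(U)+H(V|X)\\&\le I(O;U)+2-I(X;U)+H(J)\\&\le I(O;U|X)+c\log(n+1).\end{aligned} \tag{12}$$

Define $F_v(g,z)=\mathbb E_W\,\varphi(v\,|\,g,\|g\|z+W)$. Then $\nu(v|x)=\mathcal BF_v(x)$. Since $0\le F_v\le\eta_v$ and $\sum_vF_v=1$, we have

$$\sum_v\frac{\|F_v\|^2}{\eta_v}\le1. \tag{13}$$

*2) The channels $\nu_d$.* Let $\nu_1=\nu$. For $d\in\{e,\dots,e^n\}$, define the Markov operator

$$\mathsf M_d=\prod_{t=1}^T\ \sum_{i=1}^K\frac{\binom Ki}{2^K-1}\,\mathsf P_t^{\,i},$$

and let $\nu_d(v|x)=\mathcal B\mathsf M_dF_v(x)$.

This channel can be produced from $(g,gx+\sqrt d\,W)$. Dividing the signal by $\|g\|$ gives $\theta x+\sqrt s\,W$. Multiply by $e^{-s}$ and add independent noise of variance $1-e^{-2s}-se^{-2s}\ge0$. This performs one Ornstein–Uhlenbeck step in each coordinate. Perform the remaining steps prescribed by $\mathsf M_d$, obtaining $z$, and draw $v$ with probability $F_v(g,z)$.

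Expanding (9) by the binomial theorem gives $|\mathsf S_dF_v|\le2^{KT}\mathsf M_dF_v$. Hence

$$\mathcal B\mathsf S_dF_v(x)\le2^{KT}\nu_d(v|x). \tag{14}$$

*3) The level.* For $d\in\{e,\dots,e^n\}$ and $\nu(v|x)>0$, put

$$\varepsilon_d(x,v)=\frac{\mathcal B(I-\mathsf S_d)F_v(x)}{\nu(v|x)}.$$

Let $D(x,v)$ be the largest such $d$ with $|\varepsilon_d(x,v)|\le1/2$, and let $D(x,v)=1$ if there is none. If $D>1$, then $\nu(v|x)\le2\,\mathcal B\mathsf S_DF_v(x)$, and (5) follows from (14). If $D=1$, then (5) is trivial.

*4) The cost of the level.* If $D=e^n$, then $A(D)=0$. Otherwise $|\varepsilon_{eD}|>1/2$ and $A(D)\le A(eD)+K-1$. In both cases,

$$e^{A(D)}\le1+4e^{K-1}\sum_{d\in\mathcal D\setminus\{1\}}e^{A(d)}\varepsilon_d^2. \tag{15}$$

By Lemma 11 and (13),

$$\mathbb E\Big[\varepsilon_d(X,V)^2\,\frac{\nu(V|X)}{\eta_V}\Big]\le\sum_v\frac{\mathbb E[(\mathcal B(I-\mathsf S_d)F_v)(X)^2]}{\eta_v}\le c\,e^{-A(d)}.$$

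Multiply (15) by $\nu(V|X)/\eta_V\le1$ and take expectations. This gives

$$\mathbb E\big[e^{A(D)}\nu(V|X)/\eta_V\big]\le1+cn.$$

By Jensen's inequality,

$$\mathbb EA(D)\le\mathbb E\log\frac{\eta_V}{\nu(V|X)}+\log(1+cn).$$

Together with (12), this proves (6). ∎

### C. Proof of Theorem 4

Quantizing $U_l$ does not increase its overhead. Sufficiently fine finite quantizations lower each of the finitely many remaining mutual informations in (2) by at most one. We may therefore assume that the $U_l$ are finite-valued.

Condition on a value of $Q$, with powers $p$, and put

$$n=1+\Big\lfloor\log\Big(1+\rho_{\max}\sum_kp_k\Big)\Big\rfloor.$$

Apply Theorem 3 at every relay, obtaining $V_l$ and $D_l$. The $V_l$ are independent given $X$. Fix a set $\mathcal K$ of users and a set $\mathcal A$ of relays. For $d\in\mathcal D^{\mathcal A}$, let $\nu_d(v_{\mathcal A}|x)$ be the product of the relays' channels at the levels $d_l$. This channel is obtained by processing

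$$(G,\tilde Y),\qquad \tilde Y=Gx+\operatorname{diag}(d)^{1/2}W,$$

where $G$ has rows $g_l$, $l\in\mathcal A$.

Let $G_{\mathcal K}$ consist of the columns of $G$ indexed by $\mathcal K$, and put

$$\Phi_d(G)=\det\big(I+G_{\mathcal K}^\dagger\operatorname{diag}(d)^{-1}G_{\mathcal K}\big),\qquad \Omega_d=\mathbb E\,\Phi_d(G)^T.$$

Given $(G,\tilde Y,X_{\mathcal K^c})$, the matrix $X_{\mathcal K}$ is Gaussian, with density at most $\pi^{-|\mathcal K|T}\Phi_d(G)^T$. By Bayes' rule, the conditional densities of $\tilde Y$ satisfy

$$e^{-\|x_{\mathcal K}\|^2}f(\tilde y|G,x)\le\Phi_d(G)^T\,f(\tilde y|G,x_{\mathcal K^c}).$$

Integrate both sides against the processing kernel and average over $G$. The right side then sums to $\Omega_d$ over $v_{\mathcal A}$. Hence there is a conditional probability mass function $q_d$ with

$$\nu_d(v_{\mathcal A}|x)\le e^{\|x_{\mathcal K}\|^2}\,\Omega_d\,q_d(v_{\mathcal A}|x_{\mathcal K^c}). \tag{16}$$

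By the Cauchy–Binet formula, $\Phi_d$ is the sum of the squared moduli of all minors of $\operatorname{diag}(d)^{-1/2}G_{\mathcal K}$, including the empty minor. Each term of each minor corresponds to a matching. Its modulus is at most $e^{\mu(\mathcal K,\mathcal A)/2}$ times a product of moduli of standard Gaussian variables, where $\mu$ is evaluated at the mode $(p,d)$. Therefore

$$\log\Omega_d\le T\mu(\mathcal K,\mathcal A)+c. \tag{17}$$

Let $q$ be the uniform mixture of the $q_d$, so that $q\ge(n+1)^{-L}q_d$ for every $d$. Using (5), (16) and (17),

$$\begin{aligned}I(X_{\mathcal K};U_{\mathcal A}|X_{\mathcal K^c})&\le I(X_{\mathcal K};V_{\mathcal A}|X_{\mathcal K^c})\\&\le\mathbb E\log\frac{\prod_{l\in\mathcal A}\nu(V_l|X)}{q(V_{\mathcal A}|X_{\mathcal K^c})}\\&\le\mathbb E\log\Omega_D+\mathbb E\|X_{\mathcal K}\|^2+L\log\big(2^{KT+1}(n+1)\big)\\&\le T\,\mathbb E\mu(\mathcal K,\mathcal A)+c\log(n+1).\end{aligned} \tag{18}$$

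In the last line, $\mu$ is evaluated at the random mode $(p,D_1,\dots,D_L)$. This mode does not depend on $\mathcal K$ or $\mathcal A$, and by (6) it satisfies

$$\mathbb EA_l\le I(O_l;U_l|X)+c\log(n+1).$$

Finally, average over $Q$. Jensen's inequality and $\mathbb Ep_k\le1$ give $\mathbb E\log(n+1)\le\Lambda$. The mode $(p(Q),D)$ is finitely supported and meets the power constraints, so it has the required property. ∎

### D. Proof of Theorem 5

Fix a mode. For the descriptions (7),

$$\hat Y_l=\hat g_lX+E_l,\qquad E_l=\alpha_lW_l+\sqrt{d_l}\,(N_l-N_l'X).$$

The variable $|\alpha_l|^{-2}$ is exponential with mean one, and $d_l\ge1$. Thus $\mathbb E\log(1+\|E_l\|^2/d_l)\le c$, and Lemma 10(a) gives

$$h(E_l)\le T\log d_l+c. \tag{19}$$

For $k\ne k^*$, the variable $|\alpha_lg_{lk}|^2$ is $\sigma_{lk}$ times a ratio of independent unit exponentials. Lemma 10(a) with $s=\sigma_{lk}+d_l$ gives $h(\hat g_{lk})\le\log(\sigma_{lk}+d_l)+c$. Omitting the constant entry of $\hat g_l$, we obtain

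$$\begin{aligned}I(O_l;U_l|X)&\le\sum_{k\ne k^*}h(\hat g_{lk})+h(E_l)-(K-1+T)\log(\pi ed_l)\\&\le\sum_{k\ne k^*}\log(1+\sigma_{lk}/d_l)+c\ \le\ A_l+c.\end{aligned} \tag{20}$$

Next, take a maximum-weight matching between $\mathcal K$ and $\mathcal A$ whose edges all have positive weight. Let $\mathcal K'$ and $\mathcal A'$ be the matched users and relays. Let $G'$ and $\hat G$ be the submatrices of $(g_{lk})$ and $(\hat g_{lk})$ that they index.

Apply Lemma 10(b) first to the quantization noise, and then to the entries of $G'$ outside the matching. This gives

$$\begin{aligned}\mathbb E\log|\det\hat G|^2&\ge\sum_{l\in\mathcal A'}\mathbb E\log|\alpha_l|^2+\mathbb E\log|\det G'|^2\\&\ge\sum_{(l,k)\text{ matched}}\mathbb E\log|\alpha_lg_{lk}|^2=\sum_{(l,k)\text{ matched}}\log\sigma_{lk}.\end{aligned}$$

Subtract the known terms $\hat g_{lk}X_k$, $k\notin\mathcal K'$, from each $\hat Y_l$. Then Lemma 10(c) and (19) yield

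$$I(X_{\mathcal K};U_{\mathcal A}|X_{\mathcal K^c})\ge T\mu(\mathcal K,\mathcal A)-c. \tag{21}$$

Averaging (20) and (21) over the mode proves the theorem. ∎

### E. Proofs of Theorem 7 and Corollary 8

*1) The overhead of one relay.* We show that, for $\kappa=K-M\ge1$ and any description $U$,

$$\kappa\,I(X;U)\le T\big(I(O;U|X)+\tau\big). \tag{22}$$

Let $x$ be a column of $X$, let $X'$ denote the other columns, and put $\Xi=(G,Gx)$. Form $x^0=x,x^1,\dots,x^\kappa$ as in Lemma 12, with $n^0=x$. These vectors are independent of $X'$, and they are i.i.d. given $\Xi$.

The description depends on them only through $\Xi$. Hence $(x^j,U,X')$ has the same law for every $j$. By subadditivity of entropy and data processing,

$$\begin{aligned}(\kappa+1)\,I(x;U|X')&\le\tau+I(x^0,\dots,x^\kappa;U|X')\\&\le\tau+I(\Xi;U|X')\\&\le\tau+I(x;U|X')+I(G;U|X).\end{aligned}$$

So $\kappa I(x;U|X')\le\tau+I(O;U|X)$. The columns of $X$ are independent, so $I(X;U)$ is at most the sum of $I(x;U|X')$ over the $T$ columns. This proves (22).

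*2) Converse.* Write $\omega_l=I(O_l;U_l|X,Q)$ and $\iota_l=I(X;U_l|Q)$. The coherent channel gives $\iota_l\le\bar M_lT\log\rho+c$. If $\kappa_l\ge1$, then (22) gives

$$\min\{C_l-\omega_l,\iota_l\}\le\frac{T(C_l-\omega_l)+\kappa_l\iota_l}{T+\kappa_l}\le\frac{TC_l}{T+\kappa_l}+c.$$

For $\kappa_l=0$, the same final bound is immediate.

Take $\mathcal K=[K]$ and $\mathcal S=\{l:C_l-\omega_l\le\iota_l\}$ in (2). The descriptions are independent given $(X,Q)$, so $I(X;U_{\mathcal S^c}|Q)\le\sum_{l\notin\mathcal S}\iota_l$. It follows that

$$\sum_kR_k\le\sum_l\bar C_l+c.$$

Taking $\mathcal S=\emptyset$ and bounding by the coherent channel gives $R(\mathcal K)\le|\mathcal K|T\log\rho+c$.

*3) Achievability.* We may assume $\rho>1$. Place consecutive half-open intervals of lengths $\bar C_l/(T\log\rho)$ on the real line. Let $m_l$ be the number of points of $\zeta+\mathbb Z$ in interval $l$, where $\zeta$ is uniform on $[0,1)$. Then $m_l\le\bar M_l$ and $T\log\rho\cdot\mathbb Em_l=\bar C_l$. Also, $\sum_lm_l$ takes at most two consecutive values. Put $Q=(m_1,\dots,m_L)$.

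Relay $l$ keeps $\bar M_l$ antennas and writes their channel as $[G_l',G_l'']$, with $G_l'$ square. Let $B_l=G_l'^{-1}G_l''$, whose law does not depend on $\rho$.

We choose fixed $\bar M_l\times\bar M_l$ matrices $\Theta_l$ as follows. As $(\Theta_l,B_l)$ varies, $\Theta_l[I,B_l]$ covers all matrices whose left block is invertible. Every minor of the matrix obtained by stacking the $\Theta_l[I,B_l]$ is therefore a nonzero polynomial in $(\Theta_l,B_l)_l$. Fix the $\Theta_l$ so that all these minors remain nonzero polynomials in $(B_l)_l$. Each minor is then a nonzero rational function of standard Gaussian variables, so the logarithm of its modulus is integrable.

Let $\Theta$ consist of the first $m_l$ rows of $\Theta_l$. The relay's description is

$$\hat B_l=\Theta B_l+\rho^{-1/2}N_l',\qquad\hat Y_l=\Theta G_l'^{-1}Y_l+\rho^{-1/2}N_l,$$

with independent standard noises. Then $\hat Y_l=[\Theta,\hat B_l]X+E_l$. The law of $\sqrt\rho\,E_l$ does not depend on $\rho$ and has a finite logarithmic moment.

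Given $Q$, Lemma 10(a) gives $h(E_l)\le-m_lT\log\rho+c$ and $h(\hat B_l)\le c$. As in (20), the overhead is at most $m_l\kappa_l\log\rho+c$.

Put $r=\min\{|\mathcal K|,\sum_{l\notin\mathcal S}m_l\}$. Choose $r$ users from $\mathcal K$ and $r$ of the rows sent by the relays in $\mathcal S^c$. Parts (b) and (c) of Lemma 10, with the choice of the $\Theta_l$, give

$$I(X_{\mathcal K};U_{\mathcal S^c}|X_{\mathcal K^c},Q)\ge T\log\rho\cdot\mathbb Er-c.$$

Since $C_l-\kappa_l\bar C_l/T\ge\bar C_l$, the right side of (2) is at least

$$\begin{aligned}T\log\rho\cdot\mathbb E\Big[\sum_{l\in\mathcal S}m_l+r\Big]-c&\ge T\log\rho\cdot\mathbb E\min\Big\{|\mathcal K|,\sum_lm_l\Big\}-c\\&=\min\Big\{|\mathcal K|T\log\rho,\sum_l\bar C_l\Big\}-c.\end{aligned}$$

The equality holds because $\sum_lm_l$ takes at most two consecutive integer values. Lemma 9 completes the proof of (8). The bounds for $\mathcal K=[K]$ give the single-source statement. ∎

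*4) Proof of Corollary 8.* The upper bound follows from (22), the identity $I(O;U)=I(X;U)+I(O;U|X)$, and the bound $I(X;O)\le MT\log(1+K\rho)$.

For the lower bound, use the scheme above with $L=1$, and include $Q$ in $U$. It has information $\iota\ge\bar C-c$ and overhead $\omega\le\kappa\bar C/T+c$, with a common constant $c$. We may assume $\bar C>c$. If $\iota+\omega\le C$, we are done.

Otherwise, keep $U$ with probability $C/(\iota+\omega)$ and erase it with the remaining probability, independently of everything else. The bottleneck constraint is then met. The remaining information is

$$\frac{C\iota}{\iota+\omega}\ge\frac{C(\bar C-c)}{(1+\kappa/T)\bar C}\ge\bar C-c. \qquad ∎$$

## V. Conclusions

We evaluated the capacity region of the oblivious uplink C-RAN with Gaussian codebooks when the CSI has to share the fronthaul with the data. For single-antenna relays and arbitrary link strengths, the gap is doubly logarithmic and the gDoF region is exact. For multi-antenna relays and equal link strengths, the gap is a constant. In both cases it suffices to normalize the channel, quantize what remains of it together with the signal, and time-share.

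Our converses use Gaussian inputs and oblivious relays, and our schemes use perfect CSI at the relays. We do not treat other input laws, codebook-aware relays, or multi-antenna relays with unequal link strengths. We also do not know whether the doubly logarithmic gap in Theorem 1 can be reduced to a constant.

## Appendix A: Proof of Lemma 11

We use the Hermite decomposition of $L^2(\mathbb C,\mathcal{CN}(0,1))$ into orthogonal spaces $\mathcal H_j$ of total degree $j\ge0$ [17]. Each $\mathcal H_j$ is invariant under rotations of $\mathbb C$. The Ornstein–Uhlenbeck operator with time $s$ acts on $\mathcal H_j$ as multiplication by $e^{-sj}$.

*1) Reduction to one column.* For each $g$, the factors in (9) are contractions of $L^2$. Telescoping gives

$$(I-\mathsf S_d)F=\sum_{t=1}^T(I-\mathsf P_t)^KF^{(t)},\qquad\|F^{(t)}\|\le\|F\|.$$

By the triangle inequality, it suffices to bound each term.

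Fix $t$ and condition on all columns of $X$ other than column $t$, which we call $x$. For each $g$, the function $F^{(t)}(g,\theta X)$ is then a function $f_g(\theta x)$ of one complex variable. The mean of $\|f_g\|^2$ over $g$ and the other columns is $\|F^{(t)}\|^2$. Write $f_g=\sum_jf_{g,j}$ with $f_{g,j}\in\mathcal H_j$. We must bound the second moment of

$$\Psi(x)=\mathbb E_g\sum_{j\ge1}\chi_j(g)\,f_{g,j}(\theta x),\qquad\chi_j(g)=\big(1-e^{-jd/\|g\|^2}\big)^K.$$

*2) Correlation between two directions.* Let $g'$ be an independent copy of $g$, with direction $\theta'$, and put $\varrho=\theta'\theta^\dagger$. Given $g$ and $g'$, the standard variables $\theta x$ and $\theta'x$ have correlation $\varrho$. Hence

$$\mathbb E_x\big[f_{g',j}(\theta'x)\,\big|\,\theta x\big]=|\varrho|^j\,f_{g',j}(e^{i\angle\varrho}\,\theta x).$$

Terms of different degrees are therefore orthogonal, and

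$$\begin{aligned}\mathbb E_x\Psi^2&\le\sum_{j\ge1}\mathbb E_{g,g'}\big[|\varrho|^j\chi_j(g)\chi_j(g')\,\|f_{g,j}\|\,\|f_{g',j}\|\big]\\&\le\sum_{j\ge1}\mathbb E_{g,g'}\big[|\varrho|^j\chi_j(g')^2\,\|f_{g,j}\|^2\big].\end{aligned}$$

The second step uses $2ab\le a^2+b^2$ and the symmetry between $g$ and $g'$. It remains to show that, for every unit vector $\theta$ and every $j\ge1$,

$$\mathbb E_{g'}\big[|\varrho|^j\chi_j(g')^2\big]\le c\,e^{-A(d)}. \tag{23}$$

*3) A small-ball estimate.* Let $g'_\perp$ be the component of $g'$ orthogonal to $\theta$. Put $r=\|g'_\perp\|^2/d$ and $u=jd/\|g'\|^2$. Since $|\varrho|^2=1-\|g'_\perp\|^2/\|g'\|^2$, we have

$$|\varrho|^j\chi_j(g')^2\le e^{-ur/2}\min\{1,u\}^K\le e^{1/2}\sup_{0<y\le1}y^Ke^{-y(1+r)/2}\le c\,(1+r)^{-K}.$$

The vector $g'_\perp$ is Gaussian in $K-1$ dimensions. By Cauchy's interlacing theorem, the eigenvalues $\lambda_1\ge\dots\ge\lambda_{K-1}$ of its covariance satisfy $\lambda_i\ge\sigma_{i+1}$. For $y>0$,

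$$\mathbb Ee^{-yr}=\prod_{i=1}^{K-1}\frac1{1+y\lambda_i/d}\le\max\{1,1/y\}^{K-1}e^{-A(d)}.$$

Consequently,

$$\mathbb E(1+r)^{-K}=\int_0^\infty\frac{y^{K-1}e^{-y}}{(K-1)!}\,\mathbb Ee^{-yr}\,dy\le e^{-A(d)}\int_0^\infty\frac{(1+y^{K-1})e^{-y}}{(K-1)!}\,dy\le2e^{-A(d)}.$$

This proves (23). Averaging over the other columns gives (10). ∎

## Appendix B: Proof of Lemma 12

Each $x^j$ is standard, so $\sum_jh(x^j)=(\kappa+1)K\log(\pi e)$.

Apply to the index $j$ a real orthogonal transformation whose first row is constant. This preserves the joint entropy. It produces the vector $\bar x$ and the $K\times\kappa$ matrix $N$ given by

$$\bar x=\sqrt{\kappa+1}\,\Pi n^0+(I-\Pi)\bar n,\qquad N=(I-\Pi)N_0.$$

Given $G$, the three terms $\Pi n^0$, $(I-\Pi)\bar n$ and $N$ are independent, and $\bar n$ and $N_0$ may be taken standard. The columns of $N$ span $\ker G$ almost surely, so $N$ determines $\Pi$. Hence

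$$h(\bar x|N)=K\log(\pi e)+M\log(\kappa+1).$$

The law of $N$ is invariant under left multiplication by unitary matrices, and $N^\dagger N$ is a $\kappa\times\kappa$ complex Wishart matrix with $\kappa$ degrees of freedom. A standard $K\times\kappa$ matrix has the same invariance, with $K$ degrees of freedom. Taking the ratio of the two Wishart densities [18], we find that $N$ has density

$$\pi^{-K\kappa}e^{-\|N\|^2}\det(N^\dagger N)^{-M}\prod_{i=1}^\kappa\frac{(M+i-1)!}{(i-1)!}.$$

Since $\mathbb E\|N\|^2=\kappa^2$ and $\mathbb E\log\det(N^\dagger N)=\sum_{i=1}^\kappa\psi(i)$,

$$h(N)=K\kappa\log\pi+\kappa^2+\sum_{i=1}^\kappa\Big(M\psi(i)-\log\frac{(M+i-1)!}{(i-1)!}\Big).$$

Subtracting $h(N)+h(\bar x|N)$ from $(\kappa+1)K\log(\pi e)$ gives (11). ∎
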